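\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\H{\mathbb{H}}\def\S{\mathbb{S}}
\def\Fc{\mathcal{F}}\def\Ac{\mathcal{A}}\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\1{\mathbf{1}}
\def\eps{\varepsilon}\def\zs{\mathsf{z}}
\def\VP{\mathrm{V}^{\mathrm P}}\def\VF{\mathrm{V}^{\mathrm P}_{\mathrm{FB}}}\def\UP{U_{\mathrm P}}

\begin{document}
\title{Time-inconsistent contract theory without target constraints}
\author{Claude}
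\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez and Possama\"i reduced the moral hazard problem with a sophisticated time-inconsistent agent to the control of a forward Volterra equation, with two-parameter controls and an infinite-dimensional stochastic target constraint. We remove the constraint and the second parameter in two regimes. If the marginal utilities of the agent's successive selves are comparable and his effort is free of wealth effects, the constraint can be \emph{solved}, on any horizon: the initial utility and the diagonal of the Volterra control can be chosen freely, and they determine exactly one contract. We prove this for square-integrable contracts when the generator is affine, and for bounded contracts for a class of nonlinear generators. If later selves are infinitely more averse to large losses than the one who signs, the constraint can be \emph{deleted}: the second-best value equals the first-best value, which is given by a standard control problem. This determines the value in the model with exponential utility of discounted income, which had been left open. In its Holmstr\"om--Milgrom version, with discount function $g$, the two values coincide if and only if $g(t)>g(T)$ for almost every $t$.
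\end{abstract}

This paper is about a principal who pays an agent for hidden effort, when the agent's preferences change over time and he knows it. We ask which incentives she can give to his successive selves, and at what cost.

\medskip
For a time-consistent agent the answer is classical. After the work of Holmstr\"om and Milgrom \cite{HM} and Sannikov \cite{San}, it was shown by Cvitani\'c, Possama\"i and Touzi \cite{CPT} that, when effort controls the drift, a contract amounts to a number $y$, the utility promised to the agent, and a process $Z$, the sensitivity of this utility to the output. Both can be chosen freely, and effort is an explicit function of the promised utility and of $Z$.

\medskip
A sophisticated agent, in the sense of Strotz \cite{Str}, plays a game against his future selves. Its non-Markovian theory is due to Hern\'andez and Possama\"i \cite{HP23}, and it leads to backward stochastic Volterra integral equations, see also \cite{HP21,WY}. Cetemen, Feng and Urgun \cite{CFU} study renegotiation-proof contracts under non-exponential discounting in a Markovian model. The general contracting problem is treated in \cite{HP24}. There each self $s\in[0,T]$ has his own utility process $Y^s$ and sensitivity $Z^s$. The main theorem \cite[Theorem 3.9]{HP24} states that the principal optimises over curves $(y^s)_s$ and two-parameter processes $(Z^s_t)_{s,t}$, subject to the constraint
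\begin{equation}\label{eq:target}
U(s,\cdot)^{-1}(Y_T^s)\ \text{does not depend on } s,\quad \P\text{--a.s.},\tag{T}
\end{equation}
where $U(s,\cdot)$ is the utility of self $s$ for the terminal payment. The controls satisfying \eqref{eq:target} are not described in general, and the example of an exponential utility of discounted income is solved only within a subclass of contracts. Possama\"i and Talbi \cite{PT} have since developed dynamic programming for Volterra dynamics on a Sobolev space, and applied it to a class of these contracting problems.

\subsection*{Our results}

Theorem \ref{thm:main} solves \eqref{eq:target}. It shows that the admissible set of \cite{HP24} is a graph over the pair $\big(y^0,(Z^t_t)_t\big)$, and that this pair is as free as it is for a time-consistent agent. The principal therefore optimises over one ordinary process, with no constraint. To recover the contract from the pair one must solve a fully coupled forward--backward Volterra system. We do this on an arbitrary horizon, by an estimate that uses the positivity of marginal utilities (Lemma \ref{lem:linear}).

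\medskip
Theorem \ref{thm:fb} concerns agents whose later selves fear large losses infinitely more than self $0$ does. Then \eqref{eq:target} can be dropped without changing the value: $Z^0$ and $(Z^t_t)_t$ become independent controls, and the principal faces a standard problem with one additional state variable. She uses a rare penalty that is negligible for the self who signs and decisive for the selves who work.

\medskip
These results have the following implications.
\begin{enumerate}
\item In the first regime, time-inconsistency does not restrict the incentives that can be given, and the participation constraint can be taken to bind. Both conclusions are stated in the absence of wealth effects, and Proposition \ref{prop:wealth} shows that the parametrisation is false without such a hypothesis.
\item In the Holmstr\"om--Milgrom model with discounted income, \emph{any} strictly decreasing discount function, even an exponential one, eliminates the cost of moral hazard. No optimal contract exists, and the value is discontinuous as the discount rate goes to zero. Proposition \ref{prop:income} gives the exact condition.
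\item The two regimes do not exhaust the framework of \cite{HP24}. We do not treat unbounded contracts for nonlinear generators, or utilities that satisfy neither Assumption \ref{as:U} nor \eqref{eq:tail}. In the first regime the unconstrained problem is in general still not a standard one, because the state equation anticipates the control, see \eqref{eq:explicit}.
\end{enumerate}

Several ideas come from elsewhere. Extending a local solution through a Lipschitz decoupling map is the method of Delarue \cite{Del} and Ma, Wu, Zhang and Zhang \cite{MWZZ}. Approaching the first best with rare penalties goes back to Mirrlees \cite{Mir}, whose argument uses unbounded likelihood ratios and does not apply to the time-consistent model of \cite{HM}; ours uses the disagreement between selves. Lotteries under moral hazard are studied by Arnott and Stiglitz \cite{AS}, and Yu \cite{Yu} uses time-inconsistency to relax incentive constraints in a screening problem.

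\medskip
Section \ref{sec:statement} states the problem and Section \ref{sec:fb} introduces the first best. Section \ref{sec:general} contains the main theorems and Section \ref{sec:examples} the examples. The facts we need about equilibria are proved in the Appendix.

\medskip
{\small\textbf{Notations:} $\E_t$ is the conditional expectation given $\Fc_t$, and $\|\cdot\|_p$ is the norm of $L^p(\P)$. $\S^2$ is the space of continuous adapted processes with $\E[\sup_t|Y_t|^2]<\infty$. For predictable $Z$ we set $\|Z\|^2_{\H^2_t}:=\E\int_t^T|Z_r|^2\d r$, and $\H^2:=\H^2_0$. We write $Z\in{\rm BMO}$ if $\E_\tau\int_\tau^T|Z_r|^2\d r$ is bounded uniformly over stopping times $\tau$; the square root of the best bound is $\|Z\|_{\rm BMO}$. Relations between processes hold $\d t\otimes\d\P$--a.e., and we use jointly measurable versions of objects depending on a parameter. The constant $C$ may change from line to line. We use freely the standard estimates for Lipschitz BSDEs \cite{EPQ} and the John--Nirenberg inequality \cite{Kaz}.}

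\section{Problem statement}\label{sec:statement}

\subsection{Controlled state equation}

The output is $X=x_0+\int_0^\cdot\sigma_t(X)\d W_t$, where $W$ is a $d$-dimensional Brownian motion under $\P$ and $\sigma$ is bounded. We take $\sigma$ invertible, so that our $Z$ is the process $\sigma^\top Z$ of \cite{HP24}. As in that paper, $(\Fc_t)_{t\in[0,T]}$ is the augmented filtration of $X$, $\Fc_0$ is trivial, and every martingale is a stochastic integral, here with respect to $W$.

The set $\Ac$ of actions consists of the predictable processes with values in a compact subset $A$ of a Euclidean space. The drift $b_t(a)$ is bounded, predictable, and continuous in $a$. For $\alpha\in\Ac$, let $\P^\alpha$ be the Girsanov measure under which $W^\alpha:=W-\int_0^\cdot b_t(\alpha_t)\d t$ is a Brownian motion, and let $\E^\alpha$ be its expectation.

A flow of payments $\pi$ is fixed throughout and absorbed in the random coefficients. Our results hold for each $\pi$ for which the assumptions do, and one may then optimise over $\pi$.

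\subsection{The agent's problem}

The agent is described by a utility $U(s,x)$ and a predictable generator $h_t(s,y,z,a)$.

\begin{assumption}[standing]\label{as:basic}
\begin{enumerate}
\item $U$ and $\partial_sU$ are continuous, and $U(s,\cdot)$ is strictly increasing.
\item $h$ is $C^1$ in $(s,y,z)$ and continuous in $a$. Both $h$ and $\partial_sh$ are $K$-Lipschitz in $(y,z)$, and at $(y,z)=(0,0)$ they are dominated by a process $K^0\in\H^2$.
\item For $y\in I$, the map $h_t(t,y,z,\cdot)$ has a unique maximiser $a^\star_t(y,z)$, with maximum $H_t(y,z)$. Here $I=\R$, except that $I=(-\infty,0)$ is allowed when $U<0$ and $h$ is linear in $(y,z)$.
\end{enumerate}
\end{assumption}

Some statements also need the following regularity.

\begin{assumption}\label{as:reg}
We have $K^0\le K$. The derivatives $\partial_yh$ and $\partial_zh$ are $K$-Lipschitz in $(y,z,a)$. The maps $h$ and $\partial_sh$ are $K(1+|y|+|z|)$-Lipschitz in $a$. For every compact $I_0\subset I$, $a^\star_t$ is Lipschitz on $I_0\times\R^d$, uniformly in $(t,\omega)$.
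\end{assumption}

A \emph{family} is a $C^1$ map $[0,T]\ni s\mapsto\Xi^s\in L^2(\Fc_T)$. It is \emph{bounded} if all the $\Xi^s$ take values in one compact subset of $I$ and $\partial_s\Xi^s$ is uniformly bounded. A \emph{contract} is an $\Fc_T$-measurable $\xi$ such that $\Xi^s=U(s,\xi)$ is a family. Given a family and an action, self $s$ evaluates the future by
\begin{equation}\label{eq:bsde}
Y^s_t=\Xi^s+\int_t^Th_r(s,Y^s_r,Z^s_r,\alpha_r)\d r-\int_t^TZ^s_r\cdot\d W_r .
\end{equation}
The map $s\mapsto(Y^s,Z^s)\in\S^2\times\H^2$ is $C^1$. Its derivative $(\partial Y^s,\partial Z^s)$ solves the BSDE with terminal value $\partial_s\Xi^s$ and generator $\partial_sh+\partial_yh\,\partial Y^s+\partial_zh\cdot\partial Z^s$. We set
\[
Y_t:=Y^t_t,\qquad Z_t:=Z^t_t=Z^0_t+\int_0^t\partial Z^s_t\d s,\qquad\theta_t:=\partial Y^t_t,
\]
and write $Y(\Xi,\alpha)$ or $Y(\xi,\alpha)$ when needed. The stochastic Fubini theorem, applied to $Y_t=Y_t^0+\int_0^t\partial Y^s_t\d s$, gives as in \cite[Lemmas 6.1 and 6.2]{HP21}
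\begin{equation}\label{eq:diag}
\d Y_t=\big(\theta_t-h_t(t,Y_t,Z_t,\alpha_t)\big)\d t+Z_t\cdot\d W_t,\qquad Y_T=\Xi^T.
\end{equation}
Under Assumption \ref{as:reg} and for a bounded family, the standard estimates give, uniformly in $(s,\alpha)$,
\begin{equation}\label{eq:bounds}
Y^s\text{ stays in a compact interval }I_0\subset I,\qquad\partial Y^s\text{ is bounded},\qquad Z^s,\ \partial Z^s,\ Z\in{\rm BMO}.
\end{equation}

For $\nu\in\Ac$, let $\mathcal G_{t,\ell}(\nu)$ be the change in $Y_t$ when $\alpha$ is replaced by $\nu$ on $[t,t+\ell)$.

\begin{definition}
The action $\alpha$ is an \emph{equilibrium} if $\sup_{t,\nu}\E[\mathcal G_{t,\ell}(\nu)^+]=o(\ell)$ as $\ell\downarrow0$.
\end{definition}

The definition in \cite{HP24} asks for more, namely $\sup_{t,\nu}\|\mathcal G_{t,\ell}(\nu)^+\|_\infty=o(\ell)$. Part $(i)$ of the next lemma is the characterisation of \cite{HP23,HP24}. We prove the lemma in the Appendix so that the paper is self-contained.

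\begin{lemma}\label{lem:eq}
\begin{enumerate}
\item An action $\alpha$ is an equilibrium if and only if its \emph{defect} $\alpha-a^\star\big(Y(\Xi,\alpha),Z(\Xi,\alpha)\big)$ vanishes.
\item Let Assumption \ref{as:reg} hold and let $\Xi$ be bounded. Then the two definitions agree, and there is exactly one equilibrium $\alpha^\star$. There is $C$, depending on $\Xi$ only through its bounds, such that for all $t$ and all $\alpha,\alpha'\in\Ac$
\[
\|\alpha-\alpha^\star\|_{\H^2_t}\le C\big\|\alpha-a^\star\big(Y(\Xi,\alpha),Z(\Xi,\alpha)\big)\big\|_{\H^2_t},\qquad|Y_0(\Xi,\alpha)-Y_0(\Xi,\alpha')|\le C\|\alpha-\alpha'\|_{\H^2}.
\]
\end{enumerate}
\end{lemma}

\subsection{The principal's problem}

The principal's criterion is
\[
J(\xi,\alpha):=\E^\alpha\bigg[\UP(X,\xi)+\int_0^Tu^{\rm P}_t(\alpha_t)\d t\bigg],
\]
with $J:=-\infty$ if the negative part is not integrable. The map $\UP(X,\cdot)$ is continuous and non-increasing, $\UP(X,x)\in L^2$ for each $x$, and $u^{\rm P}$ is bounded and continuous in $a$.

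We call $(\xi,\alpha)$ an \emph{equilibrium pair} if $\alpha$ is an equilibrium for the contract $\xi$. By Lemma \ref{lem:eq}, these pairs are the same objects as the controls $(y^s,Z^s)_s$ of \cite{HP24} that satisfy \eqref{eq:target}. Let $\VP$ be the supremum of $J$ over the equilibrium pairs with $Y_0\ge R_0$, where $R_0$ is the reservation utility. Let $\VP_\infty$ be the same supremum over bounded contracts. In \cite{HP24} only contracts with a unique equilibrium are allowed. Under Assumption \ref{as:reg}, the resulting value lies between $\VP_\infty$ and $\VP$.

\section{The first-best problem}\label{sec:fb}

We define the first best for the two classical types of rewards. The next assumption is not used in Sections \ref{sec:solve} and \ref{sec:proof}.

\begin{assumption}\label{as:SN}
Assumption \ref{as:reg} holds, $h_t(s,y,z,a)=b_t(a)\cdot z+k_t(s,a)y-c_t(s,a)$, and either
\[
{\rm(S)}\ \ k=0\quad\text{(separable case)},\qquad\text{or}\qquad{\rm(N)}\ \ c=0,\ U<0,\ I=(-\infty,0)\quad\text{(non-separable case)}.
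\]
\end{assumption}

Set $\hat a_t(u):=a^\star_t(-1,u)$. Then $a_t^\star(y,z)=\hat a_t(z)$ in case (S), and $a_t^\star(y,z)=\hat a_t(z/|y|)$ in case (N). Define
\[
\VF:=\sup\big\{J(\xi,\hat a(u)):\ u\text{ predictable},\ U(0,\xi)\in L^2,\ Y^0_0(\xi,\hat a(u))\ge R_0\big\}.
\]
Here the principal dictates any action that is a best response to some incentive. If $\hat a_t$ is onto $A$, this is the usual first best. By Lemma \ref{lem:eq}, $\VP\le\VF$. Reading \eqref{eq:bsde} forward for $s=0$ shows that $\VF$ is the value of a standard control problem with controls $(Z^0,u)$ and one additional state:
\[
\d Y^0_t=-h_t\big(0,Y^0_t,Z^0_t,\hat a_t(u_t)\big)\d t+Z^0_t\cdot\d W_t,\qquad Y_0^0\ge R_0,\qquad\xi=U(0,\cdot)^{-1}(Y^0_T).
\]

\section{The second-best problem: general scenario}\label{sec:general}

\subsection{Solving the target constraint}\label{sec:solve}

\begin{assumption}\label{as:U}
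$U(T,\cdot)$ is onto $\R$, and $|\partial_sU(s,x)-\partial_sU(s,x')|\le K|U(s,x)-U(s,x')|$ for all $s,x,x'$.
\end{assumption}

Let $f,g$ be positive $C^1$ discount functions and let $U^o$ be increasing and onto $\R$. The assumption holds for $U(s,x)=f(T-s)U^o(x)$. It also holds for $f(T-s)U^o(g(T-s)x)$ if $U^o$ is $C^2$ with $|x(U^o)''(x)|\le C(U^o)'(x)$. By Gronwall's lemma it implies
\begin{equation}\label{eq:quot}
\e^{-KT}\le\frac{U(s,x)-U(s,x')}{U(T,x)-U(T,x')}\le\e^{KT},\qquad x\ne x'.
\end{equation}
Hence contracts $\xi$ correspond bijectively to variables $\eta:=U(T,\xi)\in L^2$, and bounded contracts to $\eta\in L^\infty$. We consider two settings:
\begin{itemize}
\item[(A)] $h$ is affine in $(y,z)$;
\item[(B)] Assumption \ref{as:reg} holds and $|h-y\,\partial_yh-z\cdot\partial_zh|\le K$.
\end{itemize}
Setting (A) contains the generators of all the examples in \cite{HP24}. Setting (B) allows nonlinear recursive utilities, for instance an ambiguity term $-\kappa(s)\sqrt{1+|z|^2}$.

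\begin{theorem}\label{thm:impl}
Let Assumption \ref{as:U} hold, and fix $\alpha\in\Ac$ and $y\in\R$.
\begin{enumerate}
\item In setting {\rm(A)}, let $\zs_t(\cdot):\R\to\R^d$ be predictable and uniformly Lipschitz, with $\zs(0)\in\H^2$. There is exactly one contract such that $Y_0=y$ and $Z=\zs(Y)$. Moreover, any two contracts satisfy, with $C$ independent of $\alpha$,
\begin{equation}\label{eq:inverse}
\|\eta-\tilde\eta\|_2\le C\big(|Y_0-\tilde Y_0|+\|Z-\tilde Z\|_{\H^2}\big).
\end{equation}
\item In setting {\rm(B)}, let $\zeta\in\H^2$ be such that $\bar Y:=\int_0^\cdot\zeta_t\cdot\d W_t-\int_0^\cdot h_t(t,0,\zeta_t,\alpha_t)\d t$ is bounded. There is exactly one bounded contract such that $Y_0=y$ and $Z=\zeta$.
\end{enumerate}
In both cases the contract is almost surely strictly increasing in $y$.
\end{theorem}

The proof is in Section \ref{sec:proof}. It does not use the maximiser $a^\star$. Our first main result follows from it. Let $\H_{\rm b}$ be the set of $Z\in\H^2$ for which $\int_0^\cdot Z_t\cdot\d W_t-\int_0^\cdot H_t(0,Z_t)\d t$ is bounded. These are the sensitivities of the bounded contracts of a time-consistent agent with Hamiltonian $H$.

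\begin{theorem}\label{thm:main}
Let Assumption \ref{as:U} hold, and suppose that $a^\star_t(y,z)=a^\star_t(z)$ does not depend on $y$.
\begin{enumerate}
\item In setting {\rm(A)}, the map $(\xi,\alpha)\mapsto(Y_0,Z)$ is a bijection from the set of equilibrium pairs onto $\R\times\H^2$. Its inverse has the form $(y,Z)\mapsto(\xi^{y,Z},a^\star(Z))$, and
\[
\VP=\sup_{Z\in\H^2}J\big(\xi^{R_0,Z},a^\star(Z)\big).
\]
\item In setting {\rm(B)}, the same map is a bijection from the equilibrium pairs with bounded $\xi$ onto $\R\times\H_{\rm b}$. Each of these contracts has a unique equilibrium, and $\VP_\infty=\sup_{Z\in\H_{\rm b}}J\big(\xi^{R_0,Z},a^\star(Z)\big)$.
\item If {\rm(A)} and {\rm(B)} both hold, and $|\UP(X,x)|\le\chi+C|U(T,x)|^{p_0}$ with $\chi\in L^2$ and $0<p_0<2$, then $\VP=\VP_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:eq}, the equilibrium pairs with a given image $(y,Z)$ are the pairs $(\xi,a^\star(Z))$ such that $Y_0(\xi,a^\star(Z))=y$ and $Z(\xi,a^\star(Z))=Z$. Theorem \ref{thm:impl}, applied with $\alpha=a^\star(Z)$, gives exactly one. In $(ii)$, a bounded contract has $Z\in\H_{\rm b}$ by \eqref{eq:diag} and \eqref{eq:bounds}. Since $\xi^{y,Z}$ increases with $y$ and the action does not depend on $y$, it is best to take $y=R_0$.

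For $(iii)$, fix $Z\in\H^2$ and let $\xi:=\xi^{R_0,Z}$. Let $\tau_n$ be the first time at which $|\int_0^\cdot Z\cdot\d W|+\int_0^\cdot|Z|\d t$ reaches $n$. Then $Z^n:=Z\1_{[0,\tau_n]}\in\H_{\rm b}$, so $\xi^n:=\xi^{R_0,Z^n}$ is bounded. The action $\alpha^n:=a^\star(Z^n)$ equals $a^\star(Z)$ up to $\tau_n$, and $\P[\tau_n<T]\to0$. Stability of \eqref{eq:bsde} and of its derivative, with dominated convergence in $s$, gives $Y_0(\xi,\alpha^n)\to R_0$ and $Z(\xi,\alpha^n)\to Z$ in $\H^2$. By \eqref{eq:inverse} for the action $\alpha^n$, we get $U(T,\xi^n)\to U(T,\xi)$ in $L^2$. So $\UP(X,\xi^n)$ converges in probability and is bounded in some $L^p$ with $p>1$. The densities of $\P^{\alpha^n}$ converge in every $L^p$, $p<\infty$. Thus $J(\xi^n,\alpha^n)\to J(\xi,a^\star(Z))$.
\end{proof}

\subsection{A linear estimate and the proof of Theorem \ref{thm:impl}}\label{sec:proof}

With finitely many selves, the contract could be built backward in time, because each self's utility is increasing in the utility promised to the next one. The following lemma is the continuous-time form of this remark. Positivity of $G$ makes $\lambda$ an average of $\Lambda$, and this prevents it from exploding.

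\begin{lemma}\label{lem:linear}
Let $t_0\in[0,T]$, and let $\mu,\kappa$ be predictable and bounded by $M\geq1$. Let $G>0$ and $\Lambda$ be measurable processes, not necessarily adapted, with
\begin{equation}\label{eq:kernel}
\E_t\big[G_t^4+G_t^{-2}+\e^{|\Lambda_t|/M}\big]\le M .
\end{equation}
Suppose that $Y\in\S^2$, $\theta,v,w\in\H^2$ and a constant $\epsilon\ge0$ satisfy, on $[t_0,T]$,
\[
\d Y_t=(\theta_t+\mu_tY_t+w_t)\d t+(\kappa_tY_t+v_t)\cdot\d W_t,\qquad\big|Y_t-\E_t[G_tY_T]\big|+\big|\theta_t-\E_t[G_t\Lambda_tY_T]\big|\le\epsilon .
\]
Then there are $C=C(M,T)$ and a predictable $\lambda$ with $|\lambda|\le C$ such that, on $[t_0,T]$,
\[
|\theta_t-\lambda_tY_t|^2\le C\bigg(\epsilon^2+\E_t\int_t^T\big(|v_r|^2+|w_r|^2\big)\d r\bigg).
\]
\end{lemma}

\begin{proof}
For bounded predictable $\lambda$, define
\begin{equation}\label{eq:flow}
\rho^\lambda_{t,r}:=\exp\bigg(\int_t^r\Big(\lambda_u+\mu_u-\tfrac12|\kappa_u|^2\Big)\d u+\int_t^r\kappa_u\cdot\d W_u\bigg),\qquad\Phi(\lambda)_t:=\frac{\E_t[G_t\Lambda_t\rho^\lambda_{t,T}]}{\E_t[G_t\rho^\lambda_{t,T}]}.
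\end{equation}
Let $\tilde G_t:=G_t\rho^0_{t,T}$. By H\"older's inequality, $\E_t[\tilde G_t^2+\tilde G_t^{-1}]\le C$. Put $l_t:=\int_t^T\|\lambda_r\|_\infty\d r$. Jensen's inequality, for the conditional law with density proportional to $G_t\rho^\lambda_{t,T}$, gives
\[
\e^{|\Phi(\lambda)_t|/(2M)}\le\e^{2l_t}\,\frac{\E_t[\tilde G_t\e^{|\Lambda_t|/(2M)}]}{\E_t[\tilde G_t]}\le\e^{2l_t}\,\E_t[\tilde G_t^2]^{1/2}M^{1/2}\,\E_t[\tilde G_t^{-1}]\le C\e^{2l_t}.
\]
Hence $|\Phi(\lambda)_t|\le C_0(1+l_t)$, and $\Phi$ preserves the set $\{\lambda:|\lambda_t|\le C_0\e^{C_0(T-t)}\}$. On this set the denominator of $\Phi$ is bounded below, so $|\Phi(\lambda)_t-\Phi(\lambda')_t|\le C\int_t^T\|\lambda_r-\lambda'_r\|_\infty\d r$. The Picard iterates therefore converge to a fixed point $\lambda$. With $\rho:=\rho^\lambda$, it satisfies $\E_t[G_t(\Lambda_t-\lambda_t)\rho_{t,T}]=0$.

Let $\vartheta:=\theta-\lambda Y$. By the hypothesis and this identity,
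\[
\big|\vartheta_t-\E_t\big[G_t(\Lambda_t-\lambda_t)(Y_T-\rho_{t,T}Y_t)\big]\big|\le C\epsilon .
\]
The process $D_r:=Y_r-\rho_{t,r}Y_t$ vanishes at $r=t$ and solves $\d D=((\lambda+\mu)D+\vartheta+w)\d r+(\kappa D+v)\cdot\d W$. So $\E_t[D_T^2]\le C\E_t\int_t^T(\vartheta^2+w^2+|v|^2)\d r$, and the Cauchy--Schwarz inequality yields
\[
\vartheta_t^2\le C\bigg(\epsilon^2+\E_t\int_t^T\big(\vartheta_r^2+w_r^2+|v_r|^2\big)\d r\bigg).
\]
For fixed $\tau\ge t_0$, apply $\E_\tau$ and then Gronwall's lemma to $t\mapsto\E_\tau\int_t^T\vartheta_r^2\d r$ on $[\tau,T]$. This gives $\E_\tau\int_\tau^T\vartheta^2\d r\le C(\epsilon^2+\E_\tau\int_\tau^T(w^2+|v|^2)\d r)$. Inserting this in the last display proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:impl}]
We drop $\alpha$ from the notation. In setting (A) let $p:=2$. In setting (B) let $p:=\infty$ and $\zs:=\zeta$. We write $\Theta(\eta)$ for the process $\theta$ associated with $\eta\in L^p$. For $y\in L^p(\Fc_{t_0})$, we say that $\eta$ is a \emph{solution from $(t_0,y)$} if $Y_{t_0}=y$ and $Z=\zs(Y)$ on $[t_0,T]$.

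\medskip
\textbf{Step 1: a linear identity.} Let $k,\beta$ be bounded predictable processes, let $\dot k,\dot\beta\in{\rm BMO}$, $l\in L^\infty$ and $\chi\in L^2$. Let $(y,z)$ and $(y',z')$ in $\S^2\times\H^2$ solve
\begin{equation}\label{eq:pair}
\begin{aligned}
\d y&=-(ky+\beta\cdot z)\d r+z\cdot\d W,&y_T&=\chi,\\
\d y'&=-(ky'+\beta\cdot z'+\dot ky+\dot\beta\cdot z)\d r+z'\cdot\d W,&y'_T&=l\chi .
\end{aligned}
\end{equation}
For $r\ge t$ set
\[
\Gamma_r:=\exp\bigg(\int_t^r\big(k-\tfrac12|\beta|^2\big)\d u+\int_t^r\beta\cdot\d W\bigg),\qquad N_r:=\int_t^r(\dot k-\dot\beta\cdot\beta)\d u+\int_t^r\dot\beta\cdot\d W.
\]
By It\^o's formula, $\Gamma y$ and $\Gamma(y'+Ny)$ are local martingales. They are martingales, because the suprema of $\Gamma$ and $|N|$ have moments of all orders. If $\chi=\psi\chi_0$ with $\e^{-KT}\le\psi\le\e^{KT}$, we obtain
\begin{equation}\label{eq:rep}
y_t=\E_t[G_t\chi_0],\qquad y'_t=\E_t[G_t\Lambda_t\chi_0],\qquad\text{where }G_t:=\Gamma_T\psi,\ \ \Lambda_t:=l+N_T .
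\end{equation}
By the John--Nirenberg inequality, \eqref{eq:kernel} holds with $M$ depending only on the bounds of $k,\beta,l$ and the BMO norms of $\dot k,\dot\beta$.

\medskip
\textbf{Step 2: comparing two contracts.} Let $\Delta$ denote the difference between quantities associated with $\eta$ and $\tilde\eta$. In setting (B), assume that $\|\eta\|_\infty,\|\tilde\eta\|_\infty\le R$; constants in this step then depend on $R$.

For each $s$, the pairs $(\Delta Y^s,\Delta Z^s)$ and $(\Delta\partial Y^s,\Delta\partial Z^s)$ solve a system \eqref{eq:pair}. Indeed, by Assumption \ref{as:U} and \eqref{eq:quot}, the terminal values are $\psi\Delta\eta$ and $l\psi\Delta\eta$ with $|l|\le K$. Take for $k,\beta$ the averages of $\partial_yh,\partial_zh$ over the segment joining the two solutions. In setting (A) we have $\dot k=\partial_sk$ and $\dot\beta=\partial_s\beta$, which are bounded. In setting (B) the gradient of $h$ is Lipschitz, so the remaining terms in the second equation are at most
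\[
C\big(1+|\partial Y^s|+|\partial Z^s|+|\partial\tilde Y^s|+|\partial\tilde Z^s|\big)\big(|\Delta Y^s|+|\Delta Z^s|\big).
\]
By \eqref{eq:bounds}, they can be written as $\dot k\Delta Y^s+\dot\beta\cdot\Delta Z^s$ with $\dot k,\dot\beta\in{\rm BMO}$.

Using \eqref{eq:rep} with $s=t$, we get $\Delta Y_t=\E_t[G_t\Delta\eta]$ and $\Delta\theta_t=\E_t[G_t\Lambda_t\Delta\eta]$. In particular
\begin{equation}\label{eq:thetalip}
\|\Theta(\eta)_t-\Theta(\tilde\eta)_t\|_p\le C\|\eta-\tilde\eta\|_p .
\end{equation}
By \eqref{eq:diag}, $\d\Delta Y=(\Delta\theta-k^0\Delta Y-\beta^0\cdot\Delta Z)\d t+\Delta Z\cdot\d W$ with bounded $k^0,\beta^0$. Apply Lemma \ref{lem:linear} with $\epsilon=0$, $\kappa=0$, $v=\Delta Z$ and $w=-\beta^0\cdot\Delta Z$. It gives $\|\Delta\theta_t\|_2\le C(\|\Delta Y_t\|_2+\|\Delta Z\|_{\H^2})$, and \eqref{eq:inverse} follows by Gronwall's lemma.

Suppose now that $\eta,\tilde\eta$ are solutions from $(t_0,y)$ and $(t_0,\tilde y)$. Then $\Delta Z=\kappa\Delta Y$ on $[t_0,T]$ with $\kappa$ bounded, and $\kappa=0$ in setting (B). Lemma \ref{lem:linear}, with $\mu=-k^0-\beta^0\cdot\kappa$ and $\epsilon=0$, $v=0$, $w=0$, gives $\Delta\theta=\lambda\Delta Y$. Hence, with the notation \eqref{eq:flow},
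\begin{equation}\label{eq:mono}
\eta-\tilde\eta=\rho^\lambda_{t_0,T}\,(y-\tilde y),\qquad\text{and so}\qquad\|\eta-\tilde\eta\|_p\le C\|y-\tilde y\|_p,
\end{equation}
with $C$ independent of $t_0$. This proves uniqueness and monotonicity.

\medskip
\textbf{Step 3: an a priori bound in setting (B).} It\^o's formula for $\bar Y^2$ shows that $\zeta\in{\rm BMO}$. Let $\eta$ be a bounded solution from $(t_0,y)$, and let $U(T,x_*)=0$. Along $(Y^s,Z^s)$, put $k:=\partial_yh$ and $\beta:=\partial_zh$. Then
\[
h=kY^s+\beta\cdot Z^s+O(1),\qquad\partial_sh=\dot kY^s+\dot\beta\cdot Z^s+O(1),
\]
the first relation by (B), and the second with $|\dot k|,|\dot\beta|\le K$ by the Lipschitz property of $\partial_sh$. Also $U(s,\xi)=\psi\eta+U(s,x_*)$ and $\partial_sU(s,\xi)=l\psi\eta+\partial_sU(s,x_*)$. By linearity, $(Y^s,\partial Y^s)$ is the sum of a solution of \eqref{eq:pair} with $\chi=\psi\eta$ and a pair of processes bounded by a constant $\epsilon$. Neither $\epsilon$ nor the constant $M$ of Step 1 depends on $\eta$.

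Apply Lemma \ref{lem:linear} to \eqref{eq:diag}, with $\kappa=0$, $v=\zeta$ and $w_t=-h_t(t,0,\zeta_t)$. We get $|\theta_t|\le C(1+|Y_t|)$. The process $Y-\bar Y$ is absolutely continuous, with derivative at most $|\theta|+K|Y|$ in absolute value. So Gronwall's lemma bounds $\eta$, and the linear growth of the estimates behind \eqref{eq:bounds} then bounds $\Theta(\eta)$:
\begin{equation}\label{eq:apriori}
\|\eta\|_\infty+\|\Theta(\eta)\|_\infty\le C_1\big(1+\|y-\bar Y_{t_0}\|_\infty\big).
\end{equation}
The constant $C_1$ depends only on the data and on $\zeta$.

\medskip
\textbf{Step 4: existence.} Consider first setting (A). Suppose that a solution $S(y)$ from $(t_1,y)$ exists for every $y$; this is true for $t_1=T$. Let $t_0=t_1-\ell$ and $y\in L^p(\Fc_{t_0})$. Given a process $\theta$ on $[t_0,t_1]$, let $Y^\theta$ solve
\[
\d Y^\theta_t=\big(\theta_t-h_t(t,Y^\theta_t,\zs_t(Y^\theta_t))\big)\d t+\zs_t(Y^\theta_t)\cdot\d W_t,\qquad Y^\theta_{t_0}=y,
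\]
and let $F(\theta)$ be the restriction of $\Theta(S(Y^\theta_{t_1}))$ to $[t_0,t_1]$. By \eqref{eq:thetalip} and \eqref{eq:mono}, $F$ is $C\ell$-Lipschitz for the norm $\operatorname{ess\,sup}_t\|\theta_t\|_p$, with $C$ independent of $t_1$. For $\ell<1/C$ it has a fixed point $\theta$.

Let $\eta:=S(Y^\theta_{t_1})$. Its diagonal $(Y,Z)$ and the pair $(Y^\theta,\zs(Y^\theta))$ both solve the Lipschitz BSDE \eqref{eq:diag} on $[t_0,t_1]$, with the same $\theta$ and the same value at $t_1$. So they coincide, and $\eta$ is a solution from $(t_0,y)$. We reach time $0$ in finitely many steps.

In setting (B) the constants depend on $R$, so we keep track of radii. Let $y^*$ be the prescribed value of $Y_0$, and let $\varrho(t):=(1+|y^*|)\e^{nt}$, with $n\geq1$ to be chosen. The induction hypothesis is now that $S(y)$ exists whenever $1+\|y-\bar Y_{t_1}\|_\infty\le\varrho(t_1)$. Suppose that $1+\|y-\bar Y_{t_0}\|_\infty\le\varrho(t_0)$, that $\|\theta\|_\infty\le C_1\varrho(t_1)$ and that $\ell\le1$. Then, with $C_2\geq1$ independent of $n$,
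\[
1+\|Y^\theta_{t_1}-\bar Y_{t_1}\|_\infty\le\varrho(t_0)+C_2\ell\varrho(t_1)=\big(\e^{-n\ell}+C_2\ell\big)\varrho(t_1).
\]
For $n:=2C_2$ and $\ell\le1/n$, this is at most $\varrho(t_1)$. By \eqref{eq:apriori}, $F$ is then well defined on the ball $\|\theta\|_\infty\le C_1\varrho(t_1)$ and maps it into itself. All contracts involved are bounded by $R:=C_1\varrho(T)$. So $F$ is a contraction for a step $\ell$ that does not depend on $t_1$, and we conclude as before.
\end{proof}

\subsection{Deleting the target constraint}

We turn to utilities whose left tails are not comparable. Let $D_L(s):=U(s,0)-U(s,-L)>0$ be the harm that a penalty $L>0$ does to self $s$.

\begin{theorem}\label{thm:fb}
Let Assumption \ref{as:SN} hold. Suppose that, along some sequence $L_n\to\infty$,
\begin{equation}\label{eq:tail}
\frac{D_{L_n}(s)}{1+D_{L_n}(0)}\longrightarrow\infty\quad\text{for almost every }s\in[0,T].
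\end{equation}
In case {\rm(S)}, suppose also that each $D_{L_n}$ is non-decreasing. Then $\VP_\infty=\VP=\VF$.
\end{theorem}

\begin{proof}
We must show that $\VP_\infty\ge\VF$.

\medskip
\textbf{Step 1: reductions.} Let $(\xi,\hat a(u))$ be feasible for $\VF$, with $J>-\infty$. Adding a small constant to $\xi$ on a non-null set $\{|\xi|\le N\}$ makes the participation constraint strict and changes $J$ arbitrarily little. Next truncate $\xi$ at a high level. The constraint stays strict. By Fatou's lemma $J$ decreases arbitrarily little, since the principal's new utility lies between $\UP(X,0)$ and $\UP(X,\xi)$. Finally, truncate $u$ and stop it, and use Lemma \ref{lem:eq}$(ii)$.

We may therefore assume that $\xi$ is bounded, that $\alpha=\hat a(\zeta)$ with $\zeta$ and $\int_0^\cdot\zeta\cdot\d W$ bounded, and that $Y_0(\xi,\alpha)>R_0$. It remains to prove $\VP_\infty\ge J(\xi,\alpha)$.

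\medskip
\textbf{Step 2: a randomised contract.} Fix $\eps\in(0,1)$. For each $n$, set
\[
q:=\frac{\eps}{1+D_{L_n}(0)},\qquad m(s):=qD_{L_n}(s),\qquad B^s:=(1-q)U(s,\xi)+qU(s,0).
\]
Then $q\le\eps$ and $m(0)\le\eps$, while $m\to\infty$ almost everywhere as $n\to\infty$. The family $B$ is bounded uniformly in $n$. For a random variable $Q$ with values in $[0,1]$, consider the bounded family
\[
\Xi^s:=B^s-m(s)Q .
\]
It is the expected utility of a lottery paying $-L_n$ with probability $qQ$, $0$ with probability $q(1-Q)$, and $\xi$ otherwise. We claim that $Q$ can be chosen so that the equilibrium $\alpha^n$ of $\Xi$ converges to $\alpha$ in $\H^2$.

\smallskip
\emph{Case} (S). Let $Z^B:=Z(B,\alpha)$ and $N:=\int_0^\cdot(\zeta-Z^B)\cdot\d W^\alpha$. By \eqref{eq:diag} and \eqref{eq:bounds}, $N$ is bounded uniformly in $n$. As $m$ is non-decreasing, there are times $t_n\to0$ with $m(t_n)\to\infty$. Let
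\[
Q_t:=\frac12-\int_{t_n}^{t\vee t_n}\frac{\d N_r}{m(r)},\qquad Q:=Q_T .
\]
Integration by parts gives $|Q_t-\frac12|\le2\|N\|_\infty/m(t_n)$, so $Q\in[0,1]$ for large $n$. Since $(Q_t)$ is a $\P^\alpha$-martingale, $Y^s_t(\Xi,\alpha)=Y^s_t(B,\alpha)-m(s)Q_t$. For $t>t_n$ we get
\[
Z_t(\Xi,\alpha)=Z^B_t+m(t)\,\frac{\zeta_t-Z^B_t}{m(t)}=\zeta_t .
\]
The defect of $\alpha$ thus vanishes on $[t_n,T]$. By Lemma \ref{lem:eq}$(ii)$, $\alpha^n=\alpha$ on this interval.

\smallskip
\emph{Case} (N). Apply Theorem \ref{thm:impl}$(i)$ to the utility $(s,x)\mapsto x$, with $y=-1$ and $\zs_t(y')=-\zeta_ty'$. The solution from $(0,0)$ is zero, so by \eqref{eq:mono} the solution from $(0,-1)$ is $-\rho^\lambda_{0,T}$ with $\kappa=-\zeta$. By Step 1, $\log\rho^\lambda_{0,T}$ is bounded. Let $Q$ be a positive multiple of $\rho^\lambda_{0,T}$ with $Q\le1$. For the constant family $-Q$ and the action $\alpha$ we have $Z=|Y|\zeta$. So $\alpha$ is the equilibrium of this bounded family, which does not depend on $n$.

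Let $(\tilde Y,\tilde Z)$ and $(Y^B,Z^B)$ be the diagonals for $(-Q,\alpha^n)$ and $(B,\alpha^n)$. By linearity of \eqref{eq:bsde} and homogeneity of $a^\star$,
\[
\alpha^n_t=a^\star_t\bigg(\tilde Y_t+\frac{Y^B_t}{m(t)},\ \tilde Z_t+\frac{Z^B_t}{m(t)}\bigg).
\]
Thus the defect of $\alpha^n$ for the family $-Q$ is at most $C\min\{1,(1+|Z^B_t|)/m(t)\}$. It tends to $0$ in $\H^2$, because $Z^B$ is bounded in $\H^2$ and $m\to\infty$ in measure. Lemma \ref{lem:eq}$(ii)$ proves the claim.

We fix $n$ such that $\|\alpha^n-\alpha\|_{\H^2}\le\eps$.

\medskip
\textbf{Step 3: drawing the lottery from the output.} For small $\delta>0$, let $\upsilon$ be the standard normal distribution function evaluated at $(W^1_T-W^1_{T-\delta})/\sqrt\delta$. Under $\P$ it is uniform on $[0,1]$ and independent of $\Fc_{T-\delta}$. Define the bounded contract
\[
\xi^\delta:=-L_n\1_{\{\upsilon\le q\,\E_{T-\delta}[Q]\}}+\xi\1_{\{\upsilon>q\}},
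\]
and let $\alpha^\delta$ be its equilibrium. The difference $\Delta^s:=U(s,\xi^\delta)-\Xi^s$ and its derivative are bounded uniformly in $\delta$, and
\[
\E_{T-\delta}[\Delta^s]=\E_{T-\delta}\Big[\big(U(s,\xi)-\E_{T-\delta}[U(s,\xi)]\big)\big(\1_{\{\upsilon>q\}}-1+q\big)\Big].
\]
As $\delta\to0$, this tends to $0$ in $L^2$. The convergence is uniform in $s$, since $\{U(s,\xi):s\in[0,T]\}$ is compact in $L^2$. The same holds for $\partial_s\Delta^s$.

Compare the solutions of \eqref{eq:bsde} for $\xi^\delta$ and for $\Xi$, both under the action $\alpha^\delta$. Their difference and its $s$-derivative solve a homogeneous linear system with bounded coefficients. By \eqref{eq:bounds}, their values at time $T-\delta$ are $\E_{T-\delta}[\Delta^s]+O(\sqrt\delta)$ and $\E_{T-\delta}[\partial_s\Delta^s]+O(\sqrt\delta)$. Hence the two diagonals $(Y,Z)$ differ by $o(1)$ in $\S^2\times\H^2$ on $[0,T-\delta]$. The defect of $\alpha^\delta$ for $\Xi$ therefore tends to $0$ in $\H^2$. By Lemma \ref{lem:eq}$(ii)$ we can fix $\delta$ such that
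\[
\|\alpha^\delta-\alpha\|_{\H^2}\le2\eps,\qquad|Y_0(\xi^\delta,\alpha^\delta)-Y_0(\Xi,\alpha^\delta)|\le\eps .
\]

\textbf{Step 4: conclusion.} We have $|\Xi^0-U(0,\xi)|\le Cq+m(0)\le C\eps$, with $C$ independent of $(\eps,n,\delta)$. Together with Lemma \ref{lem:eq}$(ii)$ for $\xi$, this gives $|Y_0(\xi^\delta,\alpha^\delta)-Y_0(\xi,\alpha)|\le C\eps$. So the agent accepts $\xi^\delta$ when $\eps$ is small. Since $\xi^\delta\le0$ on $\{\upsilon\le q\}$,
\[
\UP(X,\xi^\delta)\ge\UP(X,\xi)-\1_{\{\upsilon\le q\}}\big|\UP(X,0)-\UP(X,\xi)\big| .
\]
As $\eps\to0$, the last term tends to $0$ in $L^2$, and the density of $\P^{\alpha^\delta}$ tends to that of $\P^\alpha$ in $L^2$. Hence $\liminf_{\eps\to0}J(\xi^\delta,\alpha^\delta)\ge J(\xi,\alpha)$.
\end{proof}

\section{The second-best problem: examples}\label{sec:examples}

\subsection{Agent with separable utility}

Let $U(s,x)=f(T-s)U^o(x)$ and $h_t(s,y,z,a)=b_t(a)\cdot z-f(t-s)c_t(a)$. Here $U^o$ is an increasing bijection of $\R$, and $f$ is positive and $C^1$ with $f(0)=1$. Theorem \ref{thm:main}$(i)$ applies, and the contract is explicit. With $\alpha=a^\star(Z)$ and $\phi(t,r):=f(r-t)/f(T-t)$,
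\begin{equation}\label{eq:explicit}
U^o(\xi^{y,Z})=\frac y{f(T)}+\int_0^T\frac{Z_t\cdot\d W^\alpha_t+c_t(\alpha_t)\d t}{f(T-t)}-\int_0^T\E^\alpha_t\bigg[\int_t^T\partial_t\phi(t,r)c_r(\alpha_r)\d r\bigg]\d t .
\end{equation}
This is \eqref{eq:diag} for the normalised utilities $Y^s_t/f(T-s)=\E^\alpha_t[U^o(\xi)-\int_t^T\phi(s,r)c_r(\alpha_r)\d r]$.

\begin{remark}
The formula holds for every $Z\in\H^2$. It solves the constraint left on the controls in {\rm\cite[Section 4.2]{HP24}}. The kernel $\partial_t\phi$ vanishes if and only if $f$ is exponential. Otherwise the drift of the promised utility involves a forecast of future effort, as it does in {\rm\cite{CFU}}.
\end{remark}

\subsection{Agent with utility of discounted income}

This is the model of \cite[Section 4.3]{HP24}. For $\gamma>0$ and a positive $C^1$ function $g$ with $g(0)=1$,
\[
Y^s_t=-\E^\alpha_t\bigg[\exp\bigg(-\gamma g(T-s)\xi+\gamma\int_t^Tg(r-s)k^o_r(\alpha_r)\d r\bigg)\bigg].
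\]
We are in case (N), with $D_L(s)=\e^{\gamma g(T-s)L}-1$. So \eqref{eq:tail} reads
\begin{equation}\label{eq:g}
g(t)>g(T)\quad\text{for almost every }t\in[0,T].
\end{equation}
This holds for exponential, hyperbolic and quasi-hyperbolic discounting. Under \eqref{eq:g} and Assumption \ref{as:reg}, Theorem \ref{thm:fb} gives $\VP=\VF$, in particular for a risk-neutral or an exponential principal.

We now show that \eqref{eq:g} is sharp. Take $d=1$, a constant $\sigma>0$, $A=[0,\bar a]$, $b(a)=a/\sigma$, $k^o(a)=a^2/2$, $\UP(X,x)=X_T-x$, $u^{\rm P}=0$ and $R_0=-\e^{-\gamma r_0}$. Then $\hat a(u)$ is the projection of $u/(\gamma\sigma)$ on $A$, and Assumption \ref{as:reg} holds.

\begin{proposition}\label{prop:income}
In this model
\[
\VF=x_0-\frac{r_0}{g(T)}+\int_0^T\max_{a\in A}\bigg\{a-\frac{g(t)}{2g(T)}a^2\bigg\}\d t .
\]
We have $\VP=\VF$ if and only if \eqref{eq:g} holds. In that case no contract is optimal.
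\end{proposition}

\begin{proof}
Let $\bar V$ be the right-hand side, and let $a^{\rm FB}_t:=\min\{\bar a,g(T)/g(t)\}>0$ be the maximiser. For a pair $(\xi,\alpha)$ put $w:=\gamma\big(g(T)\xi-\frac12\int_0^Tg(t)\alpha_t^2\d t-r_0\big)$. The participation constraint is $\E^\alpha[\e^{-w}]\le1$. Expressing $\xi$ through $w$ and using strong concavity, we find $c>0$ such that every feasible pair satisfies
\begin{equation}\label{eq:gap}
\bar V-J(\xi,\alpha)\ge c\,\E^\alpha\bigg[\int_0^T|\alpha_t-a^{\rm FB}_t|^2\d t+\big(w+\e^{-w}-1\big)\bigg]\ge0 .
\end{equation}
We have $J=\bar V$ exactly when $\alpha=a^{\rm FB}$ and $w=0$. So $\VF=\bar V$, and the optimal $\xi$ is a constant $x^\star$. This pair has $Z=0$ and $\hat a(0)=0\neq a^{\rm FB}$, so it is not an equilibrium pair. In view of Theorem \ref{thm:fb}, it remains to show that $\VP<\bar V$ when \eqref{eq:g} fails.

If $g(T-s)<g(T)$ for some $s$, choose a positive $C^1$ function $\tilde g<g(T)$ that equals $g(T-\cdot)$ on an interval $S$. Otherwise take $\tilde g:=g(T)$ and $S:=\{s:g(T-s)=g(T)\}$. In both cases $S$ has positive measure, and the family $\tilde\Xi^s:=-\e^{-\gamma\tilde g(s)\xi}$ satisfies
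\[
|\tilde\Xi^s|+|\partial_s\tilde\Xi^s|\le C(1+\e^{-w}).
\]
It agrees with $U(s,\xi)$ for $s\in S$. By continuity in $s$, the two families have the same diagonal $(Y_t,Z_t)$ for almost every $t\in S$.

Suppose that feasible equilibrium pairs $(\xi^n,\alpha^n)$ satisfy $J\to\bar V$. All convergences below are under $\P^{\alpha^n}$. By \eqref{eq:gap}, $\alpha^n\to a^{\rm FB}$ in $L^2$, $\e^{-w^n}\to1$ in $L^1$, and $\xi^n\to x^\star$ in probability. Let $(Y^n,Z^n,\theta^n)$ be associated with $\tilde\Xi$ for this pair. Then $Y^n_t$ and $\theta^n_t$ are conditional expectations of variables that are dominated by $C(1+\e^{-w^n})$ and converge in probability to constants. Hence they converge in $L^1$, boundedly in $t$, to deterministic functions, and the limit of $Y^n$ is negative. By \eqref{eq:diag},
\[
\int_0^TZ^n_t\d W^{\alpha^n}_t=Y^n_T-Y^n_0-\int_0^T\Big(\theta^n_t-\frac\gamma2(\alpha^n_t)^2Y^n_t\Big)\d t .
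\]
The right-hand side converges in $L^1$ to a constant, which is zero because the left-hand side is centred. By Burkholder's weak-type inequality for the quadratic variation, $\int_0^T|Z^n_t|^2\d t\to0$ in probability. So $\alpha^n=\hat a(Z^n/|Y^n|)$ tends to $0$ in measure on $S$. This contradicts $a^{\rm FB}>0$.
\end{proof}

\begin{remark}
Let $g(t)=\e^{-\rho t}$ and $\bar a\ge1$. As $\rho\downarrow0$, the value $\VP$ tends to $x_0-r_0+T/2$. At $\rho=0$ it is the value $x_0-r_0+T/(2+2\gamma\sigma^2)$ of {\rm\cite{HM}}. For $\rho>0$, the contracts constructed in {\rm\cite[Section 4.3]{HP24}} are not optimal among all contracts, since no contract is.
\end{remark}

\subsection{Agent with wealth effects}

The hypothesis on $a^\star$ cannot be omitted from Theorem \ref{thm:main}.

\begin{proposition}\label{prop:wealth}
Let $T=\pi$, $A=[-1,1]$, $U(s,x)=x$ and $h_t(s,y,z,a)=ay-a^2/2-(t-s)a$. Then Assumption \ref{as:U}, {\rm(A)} and {\rm(B)} hold, but two different constant contracts have $(Y_0,Z)=(0,0)$ in equilibrium.
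\end{proposition}

\begin{proof}
Here $a^\star(y)$ is the projection of $y$ on $A$. For $\xi=x\in\R$, the iteration in the Appendix is deterministic, so the equilibrium is deterministic and $Z=0$. Let $\varphi(x)$ be the corresponding $Y_0$. It is continuous by Lemma \ref{lem:eq}$(ii)$, it vanishes at $0$, and $\varphi(x)\ge\e^{-T}x-C$ for $x>0$. Since $|\alpha|\le|Y|$, Gronwall's lemma gives $|Y^s_t|\le C|x|$. For small $x$ we thus have $\alpha=Y$ and
\[
Y_t=x-\int_t^T(r-t)Y_r\d r+O(x^2),\qquad\text{so that}\qquad Y_t=x\cos(T-t)+O(x^2).
\]
Hence $\varphi(x)=-x+O(x^2)$, and $\varphi$ has a second zero in $(0,\infty)$.
\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{lem:eq}}

\textbf{Step 1: characterisation.} Linearising the BSDE of self $t$ on $[t,t+\ell]$ gives
\[
\mathcal G_{t,\ell}(\nu)=\E_t\int_t^{t+\ell}\Gamma_r\big(h_r(t,Y^t_r,Z^t_r,\nu_r)-h_r(t,Y^t_r,Z^t_r,\alpha_r)\big)\d r,
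\]
where $\Gamma>0$ is a stochastic exponential with bounded coefficients and $\Gamma_t=1$. Replacing $(t,Y^t_r,Z^t_r)$ by $(r,Y_r,Z_r)$ changes $h_r$ by at most
\[
C\ell\big(K^0_r+|Y_r|+|Z_r|\big)+C\int_t^{t+\ell}\big(|\partial Y^s_r|+|\partial Z^s_r|\big)\d s .
\]
By the Cauchy--Schwarz inequality,
\[
\mathcal G_{t,\ell}(\nu)=\E_t\int_t^{t+\ell}\Gamma_r\mathfrak h_r(\nu_r)\d r+O(\ell^{3/2}),\qquad\mathfrak h_r(a):=h_r(r,Y_r,Z_r,a)-h_r(r,Y_r,Z_r,\alpha_r).
\]
The error is uniform in $(t,\nu)$. It is measured in $L^2$ in general, and in $L^\infty$ when \eqref{eq:bounds} holds.

If the defect vanishes, then $\mathfrak h\le0$. So $\alpha$ is an equilibrium, and under \eqref{eq:bounds} it is one in the stronger sense too. Conversely, let $\alpha$ be an equilibrium and take $\nu:=a^\star(Y,Z)$, so that $\mathfrak h(\nu)\ge0$. Take expectations and sum over a grid of mesh $\ell$. Since $\|\Gamma_r-1\|_2\le C\sqrt\ell$, letting $\ell\to0$ gives $\E\int_0^T\mathfrak h_r(\nu_r)\d r=0$. By uniqueness of the maximiser, $\alpha=\nu$.

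\medskip
\textbf{Step 2: dependence on the action.} From now on Assumption \ref{as:reg} holds and $\Xi$ is bounded. For $\beta\in{\rm BMO}$ and $v\in\H^2$,
\begin{equation}\label{eq:carleson}
\bigg\|\int_t^T|\beta_r||v_r|\d r\bigg\|_2\le2\|\beta\|_{\rm BMO}\|v\|_{\H^2_t}.
\end{equation}
To see this, test against $\chi\ge0$ in $L^2$, and let $\chi^*$ be the running maximum of $\E_r[\chi]$. Integration by parts gives $\E\int_0^T(\chi^*_r)^2|\beta_r|^2\d r\le\|\beta\|_{\rm BMO}^2\E[(\chi^*_T)^2]$. The inequalities of Cauchy--Schwarz and Doob then give \eqref{eq:carleson}.

Let $\Delta$ denote differences between two actions. The pair $(\Delta Y^s,\Delta Z^s)$ solves a linear BSDE with bounded coefficients and a source at most $C(1+|Z^s|)|\Delta\alpha|$. So does $(\Delta\partial Y^s,\Delta\partial Z^s)$, with a source at most
\[
C\big(1+|Z^s|+|\partial Z^s|\big)\big(|\Delta\alpha|+|\Delta Y^s|+|\Delta Z^s|\big).
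\]
By \eqref{eq:bounds} and \eqref{eq:carleson},
\begin{equation}\label{eq:action}
\|\Delta Y_t\|_2+\|\Delta\theta_t\|_2\le C\|\Delta\alpha\|_{\H^2_t}.
\end{equation}
This contains the second estimate of the lemma.

\medskip
\textbf{Step 3: existence.} Let $\Pi$ be the projection on the interval $I_0$ of \eqref{eq:bounds}, and let $\theta^0:=0$. Given $\theta^n$, let $(\hat Y^n,\hat Z^n)$ solve the Lipschitz BSDE with terminal value $\Xi^T$ and generator $H_t(\Pi y,z)-\theta^n_t$. Set $\alpha^n:=a^\star(\Pi\hat Y^n,\hat Z^n)$ and $\theta^{n+1}:=\theta(\Xi,\alpha^n)$. By \eqref{eq:action},
\[
\|\theta^{n+1}_t-\theta^n_t\|_2\le C\|\alpha^n-\alpha^{n-1}\|_{\H^2_t}\le C\int_t^T\|\theta^n_r-\theta^{n-1}_r\|_2\d r .
\]
So the iteration converges, to some $(\hat Y,\hat Z,\alpha^\star,\theta)$ with $\theta=\theta(\Xi,\alpha^\star)$. Both $(\hat Y,\hat Z)$ and the diagonal of $(\Xi,\alpha^\star)$ solve the BSDE with generator $h_t(t,\Pi y,z,\alpha^\star_t)-\theta_t$. They coincide, so the defect of $\alpha^\star$ is zero.

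\medskip
\textbf{Step 4: stability and uniqueness.} Let $\alpha$ have defect $\mathfrak e$. By \eqref{eq:diag}, its diagonal solves the BSDE with generator $H-\theta$, up to a source at most $C(1+|Z|)|\mathfrak e|$. Comparing with $\alpha^\star$, and using \eqref{eq:carleson}, \eqref{eq:action} and the Lipschitz property of $a^\star$, we obtain
\[
\|\alpha-\alpha^\star\|_{\H^2_t}\le C\|\mathfrak e\|_{\H^2_t}+C\int_t^T\|\alpha-\alpha^\star\|_{\H^2_r}\d r .
\]
Gronwall's lemma gives the first estimate of the lemma, and with it uniqueness.\qed

\end{document}
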